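\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[margin=1in]{geometry}
\usepackage[toc,page]{appendix}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\real}{\mathbb R}
\newcommand{\ball}{\mathbb B}
\newcommand{\Ex}{\mathbb E}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\define}{\triangleq}
\newcommand{\T}{\mathsf T}

\begin{document}

\title{\bfseries BTS: Balanced Threshold Search with Delayed Feedback for Tracking Unstable Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of tracking an unstable linear plant with a sensor that can only compare one noisy scalar output with $N-1$ thresholds. The thresholds are set remotely, and the comparison results reach the threshold selector after a delay of $D$ steps. Let $M$ be the product of the moduli of the unstable eigenvalues. We introduce a scheme, BTS, that tracks every detectable plant of any order whenever
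\[
N-1>M^D(M-1).
\]
For every $N$ and $D$, no weaker condition on $M$ is sufficient. Thus first-order plants are the worst case, and comparators attain the classical data-rate bound $N>M$ when there is no delay. As an application, every minimum-phase plant of relative degree $\nu$ can be stabilized from the sign of its output if $M$ is below the positive root of $g^\nu=g^{\nu-1}+1$. This constant is optimal. It equals $2$ for relative degree one and the golden ratio for relative degree two.
\end{abstract}

\section{Introduction}

\subsection{Problem setup}
We consider the plant
\begin{equation}\label{plant}
x_{t+1}=Ax_t+w_t,\qquad y_t=c^\T x_t+v_t,\qquad t=0,1,\ldots,
\end{equation}
with state $x_t\in\real^n$ and scalar output $y_t$. The initial state and the disturbances are unknown and satisfy
\begin{equation}\label{bounds}
\|x_0\|\le R,\qquad \|w_t\|\le\omega,\qquad |v_t|\le\omega .
\end{equation}
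The sensor is a bank of $N-1\ge1$ comparators. Given thresholds $\theta_{t,1}\le\cdots\le\theta_{t,N-1}$, it reports
\begin{equation}\label{sensor}
q_t=\#\{i:\ y_t>\theta_{t,i}\}\in\{0,\ldots,N-1\}.
\end{equation}
It keeps no past measurements and does no other processing. A \emph{scheme with delay $D\ge0$} chooses the thresholds at time $t$, and an estimate $\hat x_t$, as functions of $q_0,\ldots,q_{t-D-1}$.

We call the plant \emph{trackable at rate $r\in(0,1)$} if there is a constant $\Gamma$ such that, for all $R,\omega\ge0$, some scheme guarantees
\begin{equation}\label{goal}
\|x_t-\hat x_t\|\le\Gamma\,(r^tR+\omega)
\end{equation}
for all $t$ and all data obeying \eqref{bounds}. The scheme may depend on $R$ and $\omega$. We call the plant \emph{trackable} if this holds for some $r$.

This model describes an inexpensive sensor whose reference levels are programmed over a network. It also describes relay feedback. There the threshold is fixed, the controller shifts the output instead, and the relative degree of the plant creates the delay. In both cases the basic question is how many comparators a given amount of instability requires.

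\subsection{Related work}
Let $\lambda_1,\ldots,\lambda_n$ be the eigenvalues of $A$, and let $M\define\prod_i\max\{1,|\lambda_i|\}$. The data-rate theorem \cite{wong,tatikonda,nair} identifies $\log M$ as the critical communication rate for estimation and stabilization. Its achievability proofs use an encoder that sees or reconstructs the state and then quantizes the modes separately. With such an encoder, a constant delay does not raise the required number of symbols; see \cite{kostina} for an exact statement in the scalar case. The sensor \eqref{sensor} cannot run this encoder. It can only cut the set of possible states by hyperplanes with the prescribed normal $c$.

Quantizers that act directly on the output have been studied through zooming \cite{brockett}, Luenberger observers \cite{wakaiki}, and Kalman-like filters driven by the sign of the innovation \cite{ribeiro}. The closest work is that of Casini, Garulli, and Vicino \cite{casini}, who study adaptive thresholds under bounded noise with $D=0$. They obtain the exact condition $N>|\lambda|$ for first-order plants. For higher orders they give conditions under which their quantizer designs keep the uncertainty bounded. We are not aware of a published sharp condition for plants of arbitrary order, with or without delay.

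Delay has been studied in the search for a fixed number by comparisons. Ambainis, Bloch, and Schweizer \cite{ambainis} showed that, with one question per step, the searchable range grows according to $I_t=I_{t-1}+I_{t-D-1}$. Cicalese and Vaccaro \cite{cicalese} also allow missing answers. Our search tree and the count in our converse are the versions of this argument with $N-1$ questions per step. The difficulty for \eqref{plant} is that successive questions concern different directions. A thin set of possible states can make some questions useless, and small volume does not imply small diameter.

The last issue also arises in contextual search \cite{leme,liu}. From Liu, Paes Leme, and Schneider \cite{liu} we borrow the Steiner volume $\vol(K+\rho\ball)$ and the cone estimate for the volume of a slab. Their method bisects this volume at one scale per query, which gives progress by a constant factor. An expanding plant requires the sharp factor at almost all scales simultaneously. We obtain it by integrating the logarithm of the volume over scales and balancing an entire search tree at once.

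\subsection{Contributions}
Let $g=g(N,D)$ be the unique root in $(1,\infty)$ of
\begin{equation}\label{gdef}
g^{D+1}=g^D+N-1 .
\end{equation}
The inequality $M<g$ is equivalent to $N-1>M^D(M-1)$.
\begin{enumerate}
\item {\bfseries\small Algorithm.} We construct \emph{balanced threshold search} (BTS), which uses only the sensor \eqref{sensor}. It allows bounded process and measurement noise, Jordan blocks, complex eigenvalues, and eigenvalues on the unit circle.

\item {\bfseries\small Sharp threshold under delay.} BTS tracks every detectable plant with $M<g$, and a first-order plant with $M\ge g$ is not trackable. Hence the least number of comparators that suffices for all detectable plants with a given $M$ is exactly
\[
\lfloor M^D(M-1)\rfloor+1 .
\]
The order of the plant does not enter.

\item {\bfseries\small Exact conditions for individual plants.} The condition $M<g$ is necessary and sufficient for every detectable plant with one unstable mode. When $D=0$, it is necessary and sufficient for every detectable plant. Table~\ref{tab} compares these results with earlier ones.

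\item {\bfseries\small Relay feedback.} For each relative degree $\nu$, we show that $g(2,\nu-1)$ is the largest constant below which all minimum-phase plants can be stabilized from the sign of the output.
\end{enumerate}

\section{Proposed algorithm}

\subsection{Normalized model}\label{sec:normal}
For $r\in(0,1)$, define
\[
M_r\define\prod_i\max\{1,|\lambda_i|/r\}.
\]
Fix $r$ such that $M_r<g$ and every eigenvalue of modulus at least $r$ is observable. After decreasing $r$ slightly, both properties still hold and no eigenvalue has modulus $r$. This only strengthens \eqref{goal}.

Write $x=x^u+x^s$ according to the invariant subspaces $E_u$ and $E_s$ for the eigenvalues of modulus above and below $r$. Let $d=\dim E_u$. If $d=0$, zero thresholds and the zero estimate suffice, so assume $d\ge1$. Put $\mu\define M_r\in(1,g)$. Lemma~\ref{lem:normal} provides an isomorphism $J:E_u\to\real^d$, a unit vector $e$, and an orthogonal matrix $U$ such that
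\begin{equation}\label{normal}
L\define r^{-1}JAJ^{-1}=U\bigl(I+(\mu-1)ee^\T\bigr),\qquad c^\T x^u=\langle e,Jx^u\rangle .
\end{equation}
In these coordinates, $L$ stretches only the direction that the sensor measures.

Let $S_t\define r^tR+\omega$. We ignore the trivial case $R=\omega=0$. Since $A$ has spectral radius below $r$ on $E_s$, there is a constant $\kappa_0$, independent of $R$ and $\omega$, with
\begin{equation}\label{kappa}
\|Jx_0^u\|\le\kappa_0S_0,\qquad
\max\bigl\{\|Jw_t^u\|,\ \|x_t^s\|,\ |c^\T x_t^s+v_t|\bigr\}\le\kappa_0S_t .
\end{equation}
Time is divided into blocks of length $T=m+D$, where $m$ is chosen in \eqref{params}. In block $k$, set
\[
s_j\define\kappa_0r^{j-T}S_{kT},\qquad
\xi_j\define Jx^u_{kT+j}/s_j,\qquad
\eta_j\define y_{kT+j}/s_j,\qquad 0\le j\le T .
\]
Since $S_t$ is nonincreasing, \eqref{kappa} gives
\begin{equation}\label{model}
\|\xi_{j+1}-L\xi_j\|\le1,\qquad |\eta_j-\langle e,\xi_j\rangle|\le1,\qquad 0\le j<T .
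\end{equation}
The next block starts from $\alpha_k\xi_T$, where $\alpha_k\define r^TS_{kT}/S_{(k+1)T}\in(0,1]$. The first block starts in the closed unit ball $\ball$ of $\real^d$.

\subsection{BTS}
\paragraph{Potential and cuts.}
All sets $K\subset\real^d$ below are nonempty, compact, and convex. Define
\begin{equation}\label{potential}
f_\rho(K)\define\log\frac{\vol(K+\rho\ball)}{\vol(\rho\ball)},\qquad
\Psi(K)\define\int_1^\infty f_\rho(K)\,\frac{d\rho}{\rho}.
\end{equation}
Let $h(K)$ be the width of $K$ in direction $e$. A \emph{split} is a probability vector $z=(z_0,\ldots,z_{N-1})$. It defines the levels
\[
\tau_i\define\min_{x\in K}\langle e,x\rangle+h(K)\,(z_0+\cdots+z_{i-1}),\qquad 0\le i\le N,
\]
and, for a parameter $\delta\in(0,1)$, the enlarged cells
\begin{equation}\label{cell}
K[z,i]\define(1-\delta)\bigl\{x\in K:\ \tau_i-1\le\langle e,x\rangle\le\tau_{i+1}+1\bigr\}+\delta K,\qquad 0\le i<N .
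\end{equation}
The set $K[z,i]$ lies in $K$, contains the set in braces, and contains a translate of $\delta K$.

\paragraph{Search forest.}
Given $K$, we build a forest of depth $T$. Each node $a$ carries a set $K_a$ and a counter in $\{0,\ldots,D\}$. There are $D+1$ roots, one for each counter value, and each root carries $K$.
\begin{itemize}
\item A node of depth less than $m$ with counter $0$ is \emph{active}. It has a split $z_a$ and $N$ children. Child $i$, denoted $ai$, carries $LK_a[z_a,i]+\ball$. Child $0$ has counter $0$, and the other children have counter $D$.
\item Every other node of depth less than $T$ is \emph{idle}. Its only child carries $LK_a+\ball$, and the counter decreases by one if it is positive.
\end{itemize}
Thus the search continues at once in cell $0$ and pauses for $D$ steps in the other cells.

By \eqref{gdef}, the numbers
\begin{equation}\label{prob}
p_0\define g^{-1},\qquad p_1=\cdots=p_{N-1}\define g^{-(D+1)}
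\end{equation}
sum to one. We assign a value to each node. A leaf has $V(a)=\Psi(K_a)$, an idle node has the value of its child, and an active node has $V(a)=\sum_ip_iV(ai)$. The splits are \emph{balanced} if, at every active node,
\begin{equation}\label{balanced}
z_{a,i}>0\quad\Longrightarrow\quad V(ai)=\min_{0\le l<N}V(al).
\end{equation}
Balanced splits always exist by Lemma~\ref{lem:balance}. We use the parameters
\begin{equation}\label{params}
\gamma\define\log\frac g\mu,\qquad
\delta\define\min\Bigl\{\frac12,\frac{\gamma}{4dN}\Bigr\},\qquad
m\define d\Bigl\lceil\frac{2(1+D\log\mu)}{\gamma}\Bigr\rceil .
\end{equation}

\begin{algorithm}[h]
\caption{\sc\small BTS}\label{alg}
\textbf{given} the parameters \eqref{params} and $K^0=\ball$. For each block $k=0,1,\ldots$:
\begin{enumerate}
\item Build the forest over $K^k$ with balanced splits. Start the \emph{visited path} at a root of least value. Fix a point $\bar\xi\in K^k$.
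\item At time $t=kT+j$, $0\le j<T$, take the visited node of depth $\max\{j-D,0\}$. If it has an active descendant of depth $j$ (possibly itself), apply that descendant's levels:
\[
\theta_{t,i}=s_j\tau_i,\qquad 1\le i<N .
\]
Otherwise set every threshold to $s_j\langle e,L^j\bar\xi\rangle$. Output $\hat x_t=s_jJ^{-1}L^j\bar\xi$.
\item Extend the visited path as symbols arrive. From an idle node, move to its child. From an active node $a$ of depth $j$, move to child $i$, where $i$ is an index nearest to $q_{kT+j}$ among those with $z_{a,i}>0$.
\item Set $K^{k+1}=\alpha_kK_a$, where $a$ is the visited leaf.
\end{enumerate}
\end{algorithm}

Step 2 sets the thresholds for the one branch that can use them, before it is known whether that branch is the true one. If another branch turns out to be true, the resulting symbol is discarded. Lemma~\ref{lem:causal} shows that the descendant is unique and that all steps respect the delay.

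\section{Convergence result}

\subsection{Main assumptions}
\begin{assumption}[\sc\small Detectability]\label{as:det}\rm
Every eigenvalue of $A$ of modulus at least one is observable. That is, no corresponding complex eigenvector $x$ satisfies $c^\T x=0$.
\end{assumption}
The next assumption is used only for relay feedback, where the plant has a scalar input with input vector $b\in\real^n$.
\begin{assumption}[\sc\small Relative degree and minimum phase]\label{as:mp}\rm
There is $\nu\ge1$ such that $c^\T A^ib=0$ for $0\le i<\nu-1$ and $c^\T A^{\nu-1}b\ne0$. All roots of the polynomial
\[
Z(\zeta)\define\det(\zeta I-A)\,c^\T(\zeta I-A)^{-1}b
\]
lie in the open unit disc.
\end{assumption}

\subsection{Tracking results}
\begin{theorem}[\sc\small Convergence of BTS]\label{thm:main}\rm
Let $r\in(0,1)$. Suppose that every eigenvalue of modulus at least $r$ is observable and that $M_r<g(N,D)$. Then BTS has delay $D$ and satisfies
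\begin{equation}\label{mainbound}
\|x_t-\hat x_t\|+\max_i|y_t-\theta_{t,i}|\le\Gamma\,(r^tR+\omega),\qquad t\ge0,
\end{equation}
where $\Gamma$ depends only on $A,c,N,D$, and $r$. Such an $r$ exists whenever Assumption~\ref{as:det} holds and $M<g(N,D)$.
\end{theorem}
The proof is in Appendix~\ref{app:main}. The following converse is proved in Appendix~\ref{app:conv}.

\begin{theorem}[\sc\small Necessary conditions]\label{thm:conv}\rm
If the plant is trackable at rate $r$, then $M_r\le N$, and every real eigenvalue $\lambda$ satisfies $|\lambda|\le r\,g(N,D)$. This remains true if $\hat x_t$ may use all of $q_0,\ldots,q_{t-1}$, so that only the thresholds are delayed.
\end{theorem}

\begin{corollary}[\sc\small Number of comparators]\label{cor:exact}\rm
Consider plants satisfying Assumption~\ref{as:det}.
\begin{enumerate}
\item For given $M\ge1$ and $D\ge0$, all such plants are trackable if and only if $N-1>M^D(M-1)$.
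\item A plant with exactly one eigenvalue of modulus at least one, counted with multiplicity, is trackable if and only if $N-1>M^D(M-1)$.
\item For $D=0$, any such plant is trackable if and only if $N>M$.
\end{enumerate}
\end{corollary}

\begin{remark}[\sc\small Cost of delay]\rm
With one comparator, the critical values of $M$ for $D=0,1,2,3$ are approximately $2$, $1.618$, $1.466$, and $1.380$. For fixed $D$ and large $N$, we have $g\sim N^{1/(D+1)}$. In the worst case, delay therefore divides the useful bit rate by about $D+1$. An encoder with memory suffers no such loss.
\end{remark}

\begin{remark}[\sc\small Scope]\label{rem:scope}\rm
For $D\ge1$ and several unstable modes, $M$ alone does not decide trackability in the range $g\le M<N$; see Section~\ref{sec:ex}. We do not classify the individual plants in this range. The balanced splits come from a fixed-point theorem, and we make no claim about the cost of computing them.
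\end{remark}

\subsection{Relay feedback result}
Consider now
\begin{equation}\label{relay}
x_{t+1}=Ax_t+bu_t+w_t,\qquad q_t=\mathbf 1\{c^\T x_t+v_t>0\},
\end{equation}
where $u_t$ may depend on $q_0,\ldots,q_t$. We say that \eqref{relay} is \emph{sign-stabilizable} if there are $r<1$ and $\Gamma$ such that, for all $R,\omega\ge0$, some controller guarantees $\|x_t\|\le\Gamma(r^tR+\omega)$ under \eqref{bounds}.

\begin{theorem}[\sc\small Stabilization from the sign of the output]\label{thm:relay}\rm
Suppose Assumption~\ref{as:mp} holds, and let $g_\nu\define g(2,\nu-1)$.
\begin{enumerate}
\item If $M<g_\nu$, then \eqref{relay} is sign-stabilizable.
\item If $A$ has a real eigenvalue of modulus at least $g_\nu$, then \eqref{relay} is not sign-stabilizable.
\item For $\nu=1$, the plant is sign-stabilizable if and only if $M<2$.
\end{enumerate}
\end{theorem}
Appendix~\ref{app:relay} contains the proof. A minimal realization of $1/(\zeta^{\nu-1}(\zeta-\lambda))$ with $|\lambda|\ge1$ satisfies Assumption~\ref{as:mp} and has $M=|\lambda|$. Hence $g_\nu$ cannot be increased for any $\nu$.

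\begin{table}[t]
\centering\small
\caption{Sharp conditions for finite-alphabet sensing.}\label{tab}
\begin{tabular}{llll}
\toprule
Work & Sensor & Setting & Result\\
\midrule
\cite{tatikonda,nair} & encoder with memory & any order & critical rate $\log M$\\
\cite{casini} & $N-1$ comparators & first order, $D=0$ & $N>M$\\
\cite{ambainis} & one comparator & fixed number, any $D$ & growth factor $g(2,D)$\\
This work & $N-1$ comparators & any order, any $D$ & $N-1>M^D(M-1)$, sharp in $M$\\
\bottomrule
\end{tabular}
\end{table}

\section{Examples}\label{sec:ex}
\paragraph{Many weakly unstable modes.}
Let $A$ be a $40\times40$ Jordan block with eigenvalue $1.01$, and let $(A,c)$ be observable. Then $M\approx1.489$, so one comparator suffices even with $D=1$. By comparison, predicting the output from the last $40$ quantized outputs through the characteristic polynomial can amplify the quantization error by $2.01^{40}-1>10^{12}$.

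\paragraph{A plant for which delay is free.}
Let $A(x^1,\ldots,x^n)=(x^2,\ldots,x^n,\lambda x^1)$ and $c^\T x=x^1$, with $|\lambda|>1$ and $n\ge D+1$. Here $M=|\lambda|$ and $|x^1_{t+n}-\lambda x^1_t|\le n\omega$. Each residue class of time modulo $n$ is thus a scalar plant, whose symbol arrives before its next sample. Applying the case $D=0$ to each class and predicting forward tracks the full state when $M<N$. The scalar plant with the same $M$ requires $M<g(N,D)$.

\begin{appendices}

\section{Analysis preliminaries}
We first justify the coordinates \eqref{normal} and record the elementary properties of the potential. We then show that Algorithm~\ref{alg} is well defined.

\subsection{Normal form and potential}
\begin{lemma}[\sc\small Normal form]\label{lem:normal}\rm
Coordinates satisfying \eqref{normal} exist. In them, $\|x\|\le\|Lx\|\le\mu\|x\|$, and there is $\beta\in(0,1]$ such that
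\begin{equation}\label{obs}
\max_{0\le i<d}|\langle e,L^ix\rangle|\ge\beta\|x\|\qquad\text{for all }x\in\real^d .
\end{equation}
\end{lemma}
\begin{proof}
In any basis of $E_u$, let $F$ represent $A/r$ and let $c_u$ represent the output. The pair $(F,c_u)$ is observable, and $F^{-1}$ has spectral radius below one. Hence
\[
P\define\sum_{i\ge1}(F^{-i})^\T c_uc_u^\T F^{-i}
\]
is positive definite and solves the Stein equation $F^\T PF=P+c_uc_u^\T$. Put $\tilde c=P^{-1/2}c_u$, $e=\tilde c/\|\tilde c\|$, and $J=\|\tilde c\|P^{1/2}$. Then $c_u^\T x=\langle e,Jx\rangle$ and $L^\T L=I+\tilde c\tilde c^\T$. Taking determinants gives $\mu^2=1+\|\tilde c\|^2$. The polar decomposition of $L$ is therefore \eqref{normal}, which yields the norm bounds. Inequality \eqref{obs} is observability of $(L,e)$.
\end{proof}

\begin{lemma}[\sc\small Properties of the potential]\label{lem:basic}\rm
The functions $f_\rho$ and $\Psi$ are monotone under inclusion and invariant under translations and orthogonal maps. For $\varepsilon\ge0$ and $0<\alpha\le1$,
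\begin{equation}\label{inflate}
f_\rho(K+\varepsilon\ball)\le f_\rho(K)+\frac{d\varepsilon}{\rho},\qquad
\Psi(K+\varepsilon\ball)\le\Psi(K)+d\varepsilon,\qquad
\Psi(\alpha K)\le\Psi(K).
\end{equation}
In particular, $\Psi$ is continuous in the Hausdorff metric. Moreover, for some $c_d>0$,
\begin{equation}\label{diam}
\log2\cdot\log(1+c_d\diam K)\le\Psi(K)\le d\diam K .
\end{equation}
\end{lemma}
\begin{proof}
Monotonicity and invariance follow from \eqref{potential}. Translate so that $0\in K$. By convexity, $\alpha K\subset K$ and
\[
K+(\rho+\varepsilon)\ball\subset(1+\varepsilon/\rho)(K+\rho\ball).
\]
Taking volumes and integrating gives \eqref{inflate}. The upper bound in \eqref{diam} follows from $K\subset\{0\}+(\diam K)\ball$.

For the lower bound, $K$ contains a segment of length $\diam K$. The $\rho$-neighborhood of this segment has volume $\vol(\rho\ball)(1+2c_d\diam K/\rho)$ for a constant $c_d>0$. Integrate over $1\le\rho\le2$.
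\end{proof}

\subsection{Balanced splits and causality}
\begin{lemma}[\sc\small Existence of balanced splits]\label{lem:balance}\rm
For every $K$, the splits in the forest can be chosen to satisfy \eqref{balanced}.
\end{lemma}
\begin{proof}
We first check that $(K,z)\mapsto K[z,i]$ is Hausdorff continuous. The levels are continuous, so only the intersection in \eqref{cell} needs attention. Along a convergent sequence of pairs $(K,z)$, limits of points in these intersections belong to the limiting intersection.

Conversely, let $x$ belong to the limiting intersection, and choose $x^\circ\in K$ with $\langle e,x^\circ\rangle=\tau_i$. For $0<\varepsilon<1$, the point $(1-\varepsilon)x+\varepsilon x^\circ$ lies in $K$ and strictly inside the slab. It is therefore a limit of points of the approximating intersections. Letting $\varepsilon\to0$ proves continuity.

It follows from Lemma~\ref{lem:basic} that every value $V(a)$ depends continuously on the finite collection of all splits. We now use the standard projection argument for variational inequalities \cite{hartman}. Let $\Pi$ be Euclidean projection onto the probability simplex, and consider the simultaneous update
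\[
z_a\longmapsto\Pi\bigl(z_a-(V(ai))_{0\le i<N}\bigr)\qquad\text{for all active }a .
\]
This is a continuous self-map of a product of simplices, so it has a fixed point by Brouwer's theorem. At that point, $\sum_iV(ai)(z'_i-z_{a,i})\ge0$ for every probability vector $z'$. Taking $z'$ concentrated on an index of least value gives $\sum_iz_{a,i}V(ai)\le\min_iV(ai)$, which is \eqref{balanced}.
\end{proof}

\begin{lemma}[\sc\small Causality and consistency]\label{lem:causal}\rm
Algorithm~\ref{alg} is a scheme with delay $D$. In every block, $\xi_j\in K_a$ for the visited node $a$ of depth $j$.
\end{lemma}
\begin{proof}
Use the local time $j$ within a block. The visited node of depth $\max\{j-D,0\}$ is determined by the symbols up to local time $j-D-1$ and by $K^k$. A path that chooses a child $i\ge1$ at a depth between $j-D$ and $j-1$ is idle at depth $j$. Thus an active descendant of depth $j$ can be reached only by choosing child $0$ at every intervening active node, and there is at most one.

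Consequently, whenever the visited node of depth $j$ is active, its own levels were applied at time $j$. The visited leaf is determined by the symbols up to local time $m-1=T-D-1$. Hence $K^{k+1}$ is available when the next block begins.

We prove the inclusion by induction. It holds initially, and it passes between blocks by Step 4. At an idle node it passes to the child by \eqref{model}.

Let $a$ be active, with $\xi_j\in K_a$ and observed symbol $q$. Clip $\eta_j$ to the interval $[\tau_0,\tau_N]$. The clipped value lies in $[\tau_q,\tau_{q+1}]$. It remains within distance one of $\langle e,\xi_j\rangle$, because the latter belongs to $[\tau_0,\tau_N]$. The index $i$ of Step 3 satisfies $[\tau_q,\tau_{q+1}]\subset[\tau_i,\tau_{i+1}]$: either $i=q$, or cell $q$ and all cells strictly between $q$ and $i$ have zero length. Therefore $\xi_j\in K_a[z_a,i]$, and \eqref{model} gives $\xi_{j+1}\in K_{ai}$.
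\end{proof}

\section{Intermediate lemmas}
Write $\log^+x\define\log\max\{1,x\}$ and $\ell(K)\define\log^+h(K)$. The next two lemmas show that the loss from the dynamics and the gain from a cut are both proportional to $\ell(K)$. In particular, a step that offers little information also causes little growth.

\subsection{One-step bounds}
\begin{lemma}[\sc\small Expansion bound]\label{lem:expand}\rm
For every $K$,
\[
\Psi(LK+\ball)\le\Psi(K)+\ell(K)\log\mu+d\mu .
\]
\end{lemma}
\begin{proof}
Let $\Lambda=I+(\mu-1)ee^\T$ and $h=h(K)$, and assume $0\in K$. Since $\ball\subset\Lambda\ball$, we have $\Lambda K+\rho\ball\subset\Lambda(K+\rho\ball)$. Hence
\[
f_\rho(\Lambda K)\le f_\rho(K)+\log\mu .
\]
Also $|\langle e,x\rangle|\le h$ on $K$, so $\Lambda K\subset K+(\mu-1)h\ball$. By \eqref{inflate},
\[
f_\rho(\Lambda K)\le f_\rho(K)+d(\mu-1)h/\rho .
\]
Integrate the first bound over $1\le\rho\le\max\{1,h\}$ and the second over the remaining scales. This gives $\Psi(\Lambda K)\le\Psi(K)+\ell(K)\log\mu+d(\mu-1)$. Applying $U$ does not change $\Psi$, and adding $\ball$ costs at most $d$.
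\end{proof}

\begin{lemma}[\sc\small Average gain of a cut]\label{lem:cut}\rm
Let $H\define-\sum_ip_i\log p_i$. For every $K$ and every split $z$,
\[
\sum_ip_i\Psi(K[z,i])\le\Psi(K)-(H-2dN\delta)\,\ell(K)+4dN .
\]
\end{lemma}
\begin{proof}
At every scale, $f_\rho(K[z,i])\le f_\rho(K)$. This proves the claim when $h\define h(K)\le1$. Otherwise, fix $1\le\rho\le h$ and put
\[
E=K+\rho\ball,\qquad E_i=K[z,i]+\rho\ball\subset E,\qquad \varepsilon=\delta h+2\rho .
\]
By \eqref{cell}, every $x\in E_i$ has $\langle e,x\rangle$ within distance $1+\delta h+\rho\le\varepsilon$ of $[\tau_i,\tau_{i+1}]$. A point $x$ therefore lies in at most
\[
1+\#\{l:\ 1\le l<N,\ |\langle e,x\rangle-\tau_l|\le\varepsilon\}
\]
of the sets $E_i$.

Consider a section of $E$ orthogonal to $e$. The body $E$ contains the two cones over this section whose apexes maximize and minimize $\langle e,\cdot\rangle$. Their heights sum to at least $h$, so the section has $(d-1)$-dimensional volume at most $d\vol(E)/h$. Each slab above thus meets $E$ in volume at most $2\varepsilon d\vol(E)/h$. It follows that
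\[
\sum_i\vol(E_i)\le\Bigl(1+2dN\delta+\frac{4dN\rho}{h}\Bigr)\vol(E).
\]
By concavity of the logarithm,
\begin{align*}
\sum_ip_if_\rho(K[z,i])-f_\rho(K)+H
&=\sum_ip_i\log\frac{\vol(E_i)}{p_i\vol(E)}\\
&\le\log\frac{\sum_i\vol(E_i)}{\vol(E)}
\le2dN\delta+\frac{4dN\rho}{h}.
\end{align*}
Integrate against $d\rho/\rho$ over $[1,h]$, and use monotonicity for $\rho>h$.
\end{proof}

\subsection{Bound over one block}
Below, $C_0,C_1,C$ denote nonnegative constants that depend only on $A,c,N,D$, and $r$.

\begin{lemma}[\sc\small Widths in the forest]\label{lem:width}\rm
Every node $a$ of depth $j$ in the forest over $K$ satisfies
\begin{equation}\label{envelope}
K_a\subset L^jK+j\mu^j\ball,\qquad |\ell(K_a)-\ell(L^jK)|\le C_0 .
\end{equation}
\end{lemma}
\begin{proof}
Each child of $a$ carries a subset of $LK_a+\ball$ that contains a translate of $\delta LK_a$. Since $\|L\|=\mu$, induction gives the stated inclusion. It also shows that a set at depth $j$ contains a translate of $\delta^jL^jK$. Hence
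\[
\delta^jh(L^jK)\le h(K_a)\le h(L^jK)+2j\mu^j .
\]
We may take $C_0=T\log(1/\delta)+\log(1+2T\mu^T)$.
\end{proof}

\begin{lemma}[\sc\small Descent over a block]\label{lem:block}\rm
For every $K$ and every choice of splits, some root $a$ satisfies
\[
V(a)\le\Psi(K)-\log^+\diam K+C .
\]
\end{lemma}
\begin{proof}
We introduce a random path through the forest, for use in this proof only. At an active node it selects child $i$ with probability $p_i$. It starts at the root with counter $l$ with probability $\pi_l$, where
\[
\pi_0=\frac1{1+D(1-p_0)},\qquad \pi_1=\cdots=\pi_D=(1-p_0)\pi_0 .
\]
This law is stationary for the counter. Indeed, counter $0$ stays at $0$ with probability $p_0$ and otherwise moves to $D$, while a positive counter decreases by one. So at every depth $j<m$, the path is active with probability exactly $\pi_0$. From \eqref{prob},
\begin{equation}\label{entropy}
H=\bigl(p_0+(D+1)(1-p_0)\bigr)\log g,\qquad\text{so}\qquad \pi_0H=\log g .
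\end{equation}
Let $K_j$ be the set carried by the random node at depth $j$. By the definition of $V$, the $\pi$-average of the root values is $\Ex\Psi(K_T)$. It suffices to bound this expectation.

\medskip\noindent\textbf{\small Summing the one-step bounds.}
Let $\chi_j$ be the indicator that the node at depth $j$ is active. We combine Lemmas~\ref{lem:expand} and~\ref{lem:cut}, using $\ell(K_j[z,i])\le\ell(K_j)$ and $2dN\delta\le\gamma/2$. Conditionally on the node at depth $j$, the expected value of $\Psi(K_{j+1})$ is at most
\[
\Psi(K_j)+\bigl(\log\mu-\chi_j(H-\gamma/2)\bigr)\ell(K_j)+d\mu+4dN .
\]
By Lemma~\ref{lem:width}, we may replace $\ell(K_j)$ by the deterministic number $\ell_j\define\ell(L^jK)$ at a bounded cost. For $j<m$, identity \eqref{entropy} gives
\[
\Ex\bigl[\log\mu-\chi_j(H-\gamma/2)\bigr]=\log\mu-\log g+\pi_0\gamma/2\le-\gamma/2 .
\]
For $m\le j<T$ we have $\chi_j=0$. Therefore
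\begin{equation}\label{sum}
\Ex\Psi(K_T)\le\Psi(K)-\frac\gamma2\sum_{j<m}\ell_j+\log\mu\sum_{m\le j<T}\ell_j+C_1 .
\end{equation}

\medskip\noindent\textbf{\small Using observability.}
Choose $x\in K-K$ with $\|x\|=\diam K$. Since $\|L^jx\|\ge\|x\|$, inequality \eqref{obs} shows that any $d$ consecutive indices include some $j$ with
\[
\ell_j\ge\log^+\diam K-\log(1/\beta).
\]
All $\ell_j$ are nonnegative, and $d$ divides $m$. Hence
\[
\sum_{j<m}\ell_j\ge\frac md\bigl(\log^+\diam K-\log(1/\beta)\bigr).
\]
For the last $D$ indices, we use $\ell_j\le\log^+\diam K+T\log\mu$. Substituting into \eqref{sum} gives
\[
\Ex\Psi(K_T)\le\Psi(K)-\Bigl(\frac{\gamma m}{2d}-D\log\mu\Bigr)\log^+\diam K+C .
\]
The factor in parentheses is at least one by \eqref{params}.
\end{proof}

\section{Tracking proof}\label{app:main}
\subsection{Proof of Theorem~\ref{thm:main}}
The reduction in Section~\ref{sec:normal} handles $d=0$, so let $d\ge1$. By Lemmas~\ref{lem:balance} and~\ref{lem:causal}, the algorithm is well defined, has delay $D$, and keeps the true state in the visited set.

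\medskip\noindent\textbf{\small From the average path to every visited path.}
At an active node $a$, the algorithm moves only to a child $i$ with $z_{a,i}>0$. By \eqref{balanced},
\[
V(ai)=\min_lV(al)\le\sum_lp_lV(al)=V(a).
\]
The value is therefore nonincreasing along the visited path, whatever symbols occur. The path starts at a root of least value. Lemma~\ref{lem:block} and the inequality $\alpha_k\le1$ now give
\begin{equation}\label{drift}
\Psi(K^{k+1})\le\Psi(K^k)-\log^+\diam K^k+C .
\end{equation}

\medskip\noindent\textbf{\small Bounded diameter.}
If $\log^+\diam K^k\ge C$, then \eqref{drift} shows that the potential does not increase. Otherwise, \eqref{diam} gives $\Psi(K^{k+1})\le d\exp(C)+C$. Since $\Psi(K^0)\le2d$, induction yields
\[
\Psi(K^k)\le\max\{2d,\ d\exp(C)+C\}\qquad\text{for all }k .
\]
By the lower bound in \eqref{diam}, $\diam K^k\le\Delta$ for a constant $\Delta$ independent of $k$, $R$, $\omega$, and the disturbances.

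\medskip\noindent\textbf{\small Error bound.}
Consider $t=kT+j$ with $0\le j<T$. By \eqref{envelope}, the set $L^jK^k+j\mu^j\ball$ contains $\xi_j$, $L^j\bar\xi$, and all node sets of depth $j$. Its diameter is at most $\Delta'\define\mu^T(\Delta+2T)$. Every threshold has the form $s_j\langle e,x\rangle$ for a point $x$ in this set. Using \eqref{kappa} and \eqref{model}, we obtain
\[
\|x_t-\hat x_t\|\le\|J^{-1}\|\,s_j\Delta'+\kappa_0S_t,\qquad
|y_t-\theta_{t,i}|\le s_j(\Delta'+1).
\]
Since $r^jS_{kT}\le S_t$, we have $s_j\le\kappa_0r^{-T}S_t$. This proves \eqref{mainbound}.

Finally, $M_r\to M$ as $r\uparrow1$. For $r$ close to one, the eigenvalues of modulus at least $r$ are exactly those of modulus at least one. This proves the last assertion. \qed

\section{Converse proof}\label{app:conv}
\subsection{Proof of Theorem~\ref{thm:conv}}
Take $R=1$ and $\omega=0$, and fix a scheme satisfying \eqref{goal}.

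\medskip\noindent\textbf{\small Volume bound.}
This is the classical data-rate argument. Let $E$ be the invariant subspace for the eigenvalues of modulus above $r$, and let $d=\dim E$. If $d=0$, then $M_r=1$. Otherwise, the image under $A^t$ of the unit ball of $E$ has $d$-dimensional volume proportional to $(M_rr^d)^t$. The estimate $\hat x_t$ takes at most $N^t$ values, so this image is covered by $N^t$ balls of radius $\Gamma r^t$. Hence $M_r^t\le\Gamma^dN^t$ for all $t$, and $M_r\le N$.

\medskip\noindent\textbf{\small Counting bound.}
Let $x^\star$ be a real unit eigenvector for $\lambda$, and take $x_0=\varphi x^\star$ with $\varphi\in[-1,1]$. Then $y_t=\lambda^t(c^\T x^\star)\varphi$. The values of $\varphi$ that produce a given string $(q_0,\ldots,q_{t-1})$ form an interval. Let $I_t$ be the number of nonempty intervals, so that $I_0=1$.

The thresholds at time $t$ are constant on each interval of generation $\max\{t-D,0\}$. On such an interval, $q_t$ is a monotone function of $\varphi$ with at most $N-1$ jumps. Each jump adds at most one interval to the partition of generation $t$. Therefore
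\[
I_{t+1}\le I_t+(N-1)I_{\max\{t-D,0\}} .
\]
We claim that $I_t\le g^{t+D}$. This holds for $t=0$. If it holds up to time $t$, then $I_{\max\{t-D,0\}}\le g^t$, and \eqref{gdef} gives
\[
I_{t+1}\le g^{t+D}+(N-1)g^t=g^{t+D+1}.
\]
Some interval of generation $t$ thus contains two points at distance at least $g^{-t-D}$. They produce the same estimate, so $|\lambda|^tg^{-t-D}\le2\Gamma r^t$ for every $t$. It follows that $|\lambda|\le rg$. \qed

\subsection{Proof of Corollary~\ref{cor:exact}}
The function $x\mapsto x^D(x-1)$ is increasing on $[1,\infty)$ and equals $N-1$ at $g$. All three conditions are therefore equivalent to $M<g$, and Theorem~\ref{thm:main} gives sufficiency.

In part 2, the single unstable eigenvalue is real and has modulus $M$. Theorem~\ref{thm:conv} gives $M\le rg<g$. Necessity in part 1 follows by taking the scalar plant $A=M$, $c=1$. In part 3, either $M=1<N$, or there is an unstable eigenvalue and $M<M_r\le N$. \qed

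\section{Relay feedback proof}\label{app:relay}
Write $x_t=x_t^\circ+x_t^f$. Here $x_t^\circ$ follows \eqref{plant} with the same initial state and disturbances, and has output $y_t^\circ$. The forced response satisfies $x^f_{t+1}=Ax_t^f+bu_t$ with $x_0^f=0$. Put $\sigma\define c^\T A^{\nu-1}b\ne0$. By the definition of relative degree,
\begin{equation}\label{forced}
c^\T x^f_{t+\nu}=c^\T A^\nu x_t^f+\sigma u_t .
\end{equation}

\medskip\noindent\textbf{\small Sufficiency.}
We have
\[
Z(\zeta)=\det\begin{bmatrix}\zeta I-A&-b\\ c^\T&0\end{bmatrix},
\]
so $Z$ vanishes at every unobservable eigenvalue. Thus Assumption~\ref{as:mp} implies Assumption~\ref{as:det}.

Run BTS on $x^\circ$ with $N=2$ and $D=\nu-1$, starting at time $\nu$. Its initial state has norm at most a constant times $R+\omega$. For $t\ge\nu$, it produces a threshold $\theta_t$ from the symbols up to time $t-\nu$. The input
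\[
u_t=-\bigl(\theta_{t+\nu}+c^\T A^\nu x_t^f\bigr)/\sigma
\]
is therefore causal. By \eqref{forced}, it makes $c^\T x_t^f=-\theta_t$ for $t\ge\nu$. The relay then returns $q_t=\mathbf 1\{y_t^\circ>\theta_t\}$, which is the symbol BTS requires. By \eqref{mainbound},
\begin{equation}\label{outbound}
|c^\T x_t|=|y_t^\circ-\theta_t-v_t|=\mathcal O(r^tR+\omega),\qquad t\ge\nu .
\end{equation}

The full state satisfies $c^\T x_{t+\nu}=c^\T A^\nu x_t+\sigma u_t+\mathcal O(\omega)$. Eliminating $u_t$ from \eqref{relay} gives
\[
x_{t+1}=A_0x_t+\sigma^{-1}b\,c^\T x_{t+\nu}+\mathcal O(\omega),\qquad
A_0\define A-\sigma^{-1}b\,c^\T A^\nu .
\]
Expanding the resolvent shows that $\zeta^\nu c^\T(\zeta I-A)^{-1}b=\sigma+c^\T A^\nu(\zeta I-A)^{-1}b$. By the rank-one determinant formula,
\[
\det(\zeta I-A_0)=\zeta^\nu Z(\zeta)/\sigma .
\]
Hence $A_0$ has spectral radius below one. Together with \eqref{outbound}, this gives $\|x_t\|=\mathcal O(\bar r^{\,t}R+\omega)$ for any $\bar r<1$ exceeding both $r$ and that spectral radius. This proves part 1.

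\medskip\noindent\textbf{\small Necessity.}
Given a stabilizing controller, set $\theta_t=-c^\T x_t^f$ and $\hat x_t=-x_t^f$. The threshold depends only on the inputs up to time $t-\nu$, and hence only on $q_0,\ldots,q_{t-\nu}$. The estimate depends only on $q_0,\ldots,q_{t-1}$. Moreover, $q_t=\mathbf 1\{y_t^\circ>\theta_t\}$ and $x_t^\circ-\hat x_t=x_t$.

Theorem~\ref{thm:conv} therefore applies with $N=2$ and $D=\nu-1$. It gives $|\lambda|<g_\nu$ for every real eigenvalue, which proves part 2. It also gives $M<2$, as in the proof of Corollary~\ref{cor:exact}. Since $g_1=2$, part 3 follows. \qed

\end{appendices}

\begin{thebibliography}{13}\small
\bibitem{wong} W.~S. Wong and R.~W. Brockett, ``Systems with finite communication bandwidth constraints II: Stabilization with limited information feedback,'' \emph{IEEE Trans. Autom. Control}, vol.~44, 1999.
\bibitem{tatikonda} S.~Tatikonda and S.~Mitter, ``Control under communication constraints,'' \emph{IEEE Trans. Autom. Control}, vol.~49, 2004.
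\bibitem{nair} G.~N. Nair and R.~J. Evans, ``Stabilizability of stochastic linear systems with finite feedback data rates,'' \emph{SIAM J. Control Optim.}, vol.~43, 2004.
\bibitem{kostina} V.~Kostina, Y.~Peres, G.~Ranade, and M.~Sellke, ``Exact minimum number of bits to stabilize a linear system,'' arXiv:1807.07686.
\bibitem{brockett} R.~W. Brockett and D.~Liberzon, ``Quantized feedback stabilization of linear systems,'' \emph{IEEE Trans. Autom. Control}, vol.~45, 2000.
\bibitem{wakaiki} M.~Wakaiki, T.~Zanma, and K.-Z. Liu, ``Quantized output feedback stabilization by Luenberger observers,'' arXiv:1703.06567.
\bibitem{ribeiro} A.~Ribeiro, G.~B. Giannakis, and S.~I. Roumeliotis, ``SOI-KF: Distributed Kalman filtering with low-cost communications using the sign of innovations,'' \emph{IEEE Trans. Signal Process.}, vol.~54, 2006.
\bibitem{casini} M.~Casini, A.~Garulli, and A.~Vicino, ``Adaptive threshold selection for set membership state estimation with quantized measurements,'' arXiv:2311.00611.
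\bibitem{ambainis} A.~Ambainis, S.~A. Bloch, and D.~L. Schweizer, ``Delayed binary search, or playing twenty questions with a procrastinator,'' \emph{Algorithmica}, vol.~32, 2002.
\bibitem{cicalese} F.~Cicalese and U.~Vaccaro, ``Binary search with delayed and missing answers,'' \emph{Inf. Process. Lett.}, vol.~85, 2003.
\bibitem{leme} R.~Paes Leme and J.~Schneider, ``Contextual search via intrinsic volumes,'' arXiv:1804.03195.
\bibitem{liu} A.~Liu, R.~Paes Leme, and J.~Schneider, ``Optimal contextual pricing and extensions,'' arXiv:2003.01703.
\bibitem{hartman} P.~Hartman and G.~Stampacchia, ``On some non-linear elliptic differential-functional equations,'' \emph{Acta Math.}, vol.~115, 1966.
\end{thebibliography}

\end{document}
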